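# Dranishnikov's extension criterion for complexes that are not simply connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dydak and Levin proved that $M(\mathbb Z/m,1)$ is an absolute extensor for finite-dimensional metrizable spaces with $\dim_{\mathbb Z/m}\le1$. They asked whether the same holds for every Moore space $M(G,1)$ with abelian fundamental group. We prove that it does, and that "finite-dimensional" can be weakened to "has property C". More generally, we extend Dranishnikov's homological criterion to complexes whose fundamental group satisfies an algebraic condition, with no restriction on its action on higher homotopy groups. For finitely generated groups the condition is also necessary. We also identify the extension order on countable complexes with the Bousfield–Dror Farjoun nullity order.

## 1. Introduction

"Complex" means CW complex. We write $X\tau K$ if every map from a closed subset of $X$ to $K$ extends over $X$. For a metrizable space $X$ and a connected complex $K$, consider the condition

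$$\dim_{H_n(K)}X\le n\quad\text{for all }n\ge1. \tag{H}$$

### Previous results

Dranishnikov [Dr1], for compacta, and Dydak [Dy2], in general, proved that $X\tau K$ implies (H). They also proved the converse when $X$ is finite-dimensional and $K$ is simply connected. To our knowledge, the best converses for $\pi_1(K)\neq1$ are the following.

* Cencelj and Dranishnikov [CD] treated finite-dimensional compacta and nilpotent complexes. Here $\pi_1$ must be nilpotent *and act nilpotently on every* $\pi_n$.
* Cencelj, Dydak, Mitra and Vavpetič [CDMV] treated finite-dimensional metrizable spaces and ANRs, for nilpotent complexes with $H_1$ finitely generated or torsion.
* Mitra [Mi] treated $\dim X\le2$ and $K=K(\pi,1)$, with $\pi$ nilpotent or finite solvable. He also gave counterexamples with $\pi$ torsion-free solvable.
* Dydak and Levin treated finite-dimensional metrizable spaces and the non-nilpotent complexes $\mathbb RP^2$ [DL1] and $S^1\cup_m e^2$ [DL2]. The case of a general $M(G,1)$ with abelian fundamental group is Problem 1.2 of [DL2].

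Some hypothesis on $X$ is needed, even for $K=\mathbb RP^2$ [Le].

### New results

A space is a *C-space* if, for every sequence of open covers $\mathcal U_n$, there are families $\mathcal V_n$ of pairwise disjoint open sets such that $\mathcal V_n$ refines $\mathcal U_n$ and $\bigcup_n\mathcal V_n$ is a cover. Finite-dimensional and countable-dimensional metrizable spaces are C-spaces [AG].

Consider the following condition on a group $\pi$.

> **(★)** For every nontrivial quotient $Q$ of $\pi$ there is a nontrivial homomorphism $\pi_{ab}\to Q$.

Every nilpotent group satisfies (★). Indeed, if $Q$ is abelian, it is a quotient of $\pi_{ab}$. Otherwise, take a noncentral $z$ in the second centre of $Q$. Then $x\mapsto[x,z]$ induces a nontrivial homomorphism $Q_{ab}\to Q$.

By Cauchy's theorem, a finite group satisfies (★) if and only if none of its simple quotients has order coprime to $|\pi_{ab}|$. This includes all finite solvable groups and all symmetric groups.

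**Theorem A.** *Let $X$ be a metrizable C-space, and let $K$ be a connected complex whose fundamental group satisfies* (★). *Put $G=H_1(K)$. Assume that one of the following holds:*

1. *$X$ is compact;*
2. *$G/\operatorname{Tor}G$ is a direct sum of subgroups of $\mathbb Q$ (for example, $G$ is finitely generated, torsion, or of torsion-free rank one).*

*Then $X\tau K$ if and only if* (H) *holds.*

**Corollary B** (the Dydak–Levin problem). *Let $G$ be any abelian group, and let $M(G,1)$ be any Moore space with abelian fundamental group. Then $M(G,1)$ is an absolute extensor for every metrizable C-space $X$ with $\dim_GX\le1$, and in particular for every finite-dimensional one.*

Neither (★) nor the alternative (1)/(2) can be dropped.

**Theorem C.**

1. *Let $K$ be a connected complex with countable $H_1(K)$ whose fundamental group fails* (★). *Then there is a Polish space $X$ with $\dim X\le2$ for which* (H) *holds and $X\tau K$ fails.*
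2. *There are a connected complex $K$, with $\pi_1(K)$ torsion-free abelian of rank two, and a Polish space $X$ with $\dim X\le3$, for which* (H) *holds and $X\tau K$ fails.*

Thus, when $\pi_1(K)$ is finitely generated, (H) characterizes $X\tau K$ among finite-dimensional metrizable spaces *exactly* when $\pi_1(K)$ satisfies (★).

The method also describes the extension order. For a connected complex $A$, a connected complex $P$ is *$A$-null* if all maps $\Sigma^kA\to P$, $k\ge0$, are null-homotopic. Equivalently, $P\to\operatorname{map}(A,P)$ is a weak equivalence.

**Theorem D.** *For connected countable complexes $A$ and $K$, the following are equivalent.*

1. *$X\tau A$ implies $X\tau K$ for every metrizable $X$.*
2. *The same holds for every Polish $X$.*
3. *Every map from $K$ to an $A$-null complex is null-homotopic; that is, the nullification $P_AK$ is contractible.*

Our main tool is the nullification construction of Bousfield and Dror Farjoun [B, F], which replaces the lens space surgery of [DL2]. The idea of killing torsion in $\pi_1$ appears, for two-dimensional $X$, in [Mi]. Other borrowed ideas are credited where they are used.

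## 2. Standard facts

In Sections 2–5, $X$ is metrizable and $d(G)=\dim_GX$. Cohomology of metrizable spaces is Čech cohomology. We write $BG=K(G,1)$ and $I=[0,1]$. For $n\ge2$, $M(G,n)$ is simply connected. For a set $l$ of primes, $\mathbb Z_{(l)}$ is $\mathbb Z$ with the primes outside $l$ inverted.

**(F1)** Complexes and open subsets of Hilbert space are absolute neighbourhood extensors for metrizable spaces, so Borsuk's homotopy extension theorem applies to maps into them. For such $K$, the relation $X\tau K$ depends only on the homotopy type of $K$. It passes to closed subsets of $X$ and to retracts of $K$.

**(F2)** For metrizable $Y$ we have $H^n(Y;G)=[Y,K(G,n)]$. The inequality $d(G)\le n$ is equivalent to $X\tau K(G,n)$. It is also equivalent to the vanishing of $H^i(Y,B;G)$ for all $i>n$ and all closed $B\subset Y\subset X$. For an exact sequence $0\to G'\to G\to G''\to0$, the coefficient sequence gives

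$$
\begin{aligned}
d(G)&\le\max\{d(G'),d(G'')\},\\
d(G'')&\le\max\{d(G),d(G')\},\\
d(G')&\le\max\{d(G),d(G'')+1\}.
\end{aligned}
$$

**(F3)** By [Dy1, Theorems A and B]:

* $d(\varinjlim G_s)\le\sup_s d(G_s)$;
* $d(G)=\max\{d(\operatorname{Tor}G),d(G/\operatorname{Tor}G)\}$;
* $d(T)=d(\mathbb Z/p)$ if $T$ is a non-divisible abelian $p$-group;
* $d(\mathbb Q)\le d(G)$ if $G$ is not torsion.

**(F4)** Let $X$ be compact, let $F\ne0$ be torsion-free abelian, and put $l=\{p:pF\ne F\}$. Then $d(F)=d(\mathbb Z_{(l)})$. This is a case of Bockstein's theorem [Dr2].

Call an abelian group $N$ *subordinate* to $G$ if two conditions hold: $N$ is uniquely $p$-divisible for every prime $p$ for which $G$ is, and $N$ is torsion if $G$ is. By localization theory [HMR], the groups $H_i(BG)$ for $i\ge1$, and $\pi_iM(G,n)$ for $n\ge2$, are subordinate to $G$.

**Lemma 2.1.** *If $d(G)\le n$ and $N$ is subordinate to $G$, then $d(N)\le n+1$.*

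*Proof.* Let $l$ be the set of primes $p$ for which $G$ is not uniquely $p$-divisible. We first show that $d(\mathbb Z/p^\infty)\le n$ for $p\in l$. Note that $d(\mathbb Z/p^\infty)\le d(\mathbb Z/p)$ by (F2) and (F3).

If the $p$-primary part $G_p$ is nonzero, then $d(G_p)\le n$, and either $G_p$ has a summand $\mathbb Z/p^\infty$ or $d(G_p)=d(\mathbb Z/p)$. If $G_p=0$, then $G/pG\neq0$, and the sequence $0\to G\to G\to G/pG\to0$ gives $d(\mathbb Z/p)\le n$. This proves the claim.

The sequence $0\to\mathbb Z/p\to\mathbb Z/p^\infty\to\mathbb Z/p^\infty\to0$ now gives $d(\mathbb Z/p)\le n+1$ for $p\in l$. If $G$ is not torsion, the sequence
$$0\to\mathbb Z_{(l)}\to\mathbb Q\to\bigoplus_{p\in l}\mathbb Z/p^\infty\to0$$
gives $d(\mathbb Z_{(l)})\le n+1$.

The group $N$ is a $\mathbb Z_{(l)}$-module. Its finitely generated submodules are finite sums of copies of $\mathbb Z/p^k$, with $p\in l$, and of $\mathbb Z_{(l)}$. The latter occur only if $G$ is not torsion. Pass to the direct limit. ∎

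## 3. Attaching cones on absolute extensors

**Lemma 3.1.** *Let $K=K_0\subset K_1\subset\dots\subset K_\lambda$ be a transfinite chain of subcomplexes, with unions at limit ordinals. Suppose each $K_{\alpha+1}$ is the mapping cone of a cellular map $A_\alpha\to K_\alpha$, where $X\tau A_\alpha$. If $B\subset Y$ are closed in $X$, then every map $g:(Y,B)\to(K_\lambda,K)$ is homotopic rel $B$ to a map into $K$.*

*Proof.* First note that the assertion for an ordinal $\gamma$ implies the following.

$(\dagger_\gamma)$ For any $g:Y\to K_\gamma$, every homotopy $h$ in $K_\gamma$ from $g|B$ to a map into $K$ extends to a homotopy in $K_\gamma$ from $g$ to a map into $K$.

Indeed, extend $h$ to a homotopy of $g$, and follow it by a homotopy rel $B$ ending at some $g':Y\to K$. On $Y\times\partial I\cup B\times I$, the result is homotopic, by reparametrization, to the map given by $g$, $g'$ and $h$. So the latter map extends over $Y\times I$.

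We now use induction on $\lambda$. The case $\lambda=0$ is trivial.

*Successor step, $\lambda=\alpha+1$.* Write $K_\lambda$ as the union of a mapping cylinder and a cone $C$, which meet in a copy of $A_\alpha$. Since $X\tau A_\alpha$, the restriction of $g$ to $g^{-1}(A_\alpha)$ extends to a map $g^{-1}(C)\to A_\alpha$. Since $C$ is contractible, this map is homotopic in $C$ to $g|g^{-1}(C)$, rel $g^{-1}(A_\alpha)$. Thus $g$ deforms rel $B$ into the mapping cylinder, and then into $K_\alpha$. Apply the inductive hypothesis.

*Limit step.* Every $y\in Y$ has a neighbourhood that $g$ maps into a finite subcomplex. Otherwise we could choose $y_n\to y$ with the $g(y_n)$ in pairwise distinct open cells, and a compact set would meet infinitely many open cells.

By paracompactness, there is therefore a locally finite closed cover $\{Y_\gamma\}_{\gamma<\lambda}$ of $Y$ with $g(Y_\gamma)\subset K_\gamma$. Start with the stationary homotopy on $B$. Extend it over the $Y_\gamma$ in increasing order, so that on $Y_\gamma$ it takes values in $K_\gamma$ and ends in $K$.

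At stage $\gamma$, the homotopy is already given on the closed set $Y_\gamma\cap(B\cup\bigcup_{\delta<\gamma}Y_\delta)$. It is continuous there by local finiteness, and its values there lie in $K_\gamma$. So $(\dagger_\gamma)$ extends it over $Y_\gamma$. The final homotopy is continuous, again by local finiteness. ∎

**Proposition 3.2.** *Let $\mathcal A$ be a set of connected complexes with $X\tau A$ for all $A\in\mathcal A$. Every connected complex $K$ is a subcomplex of a connected complex $P$ such that:*

1. *every map $A\to P$ with $A\in\mathcal A$ is null-homotopic;*
2. *$\pi_1K\to\pi_1P$ is onto;*
3. *if the inclusion $K\to P$ is null-homotopic, then $X\tau K$.*

*Proof.* Take an infinite regular cardinal $\mu$ greater than the number of cells of each $A\in\mathcal A$. Perform $\mu$ rounds, taking unions at limit ordinals. In each round attach, one after another, cones along cellular representatives of all homotopy classes of maps from members of $\mathcal A$ to the complex present at the start of that round. Let $P$ be the union.

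A map $A\to P$ lands in a subcomplex with fewer than $\mu$ cells, so it becomes null-homotopic in some round. This proves (1). Van Kampen's theorem gives (2).

For (3), let $B\subset X$ be closed and let $f:B\to K$. As a map to $P$ it is null-homotopic, so it extends to a map $X\to P$. Apply Lemma 3.1 to this extension. ∎

## 4. Simply connected Moore spaces and C-spaces

**Proposition 4.1.** *If $X$ is a metrizable C-space, $n\ge2$ and $d(G)\le n$, then $X\tau M(G,n)$.*

For finite-dimensional $X$ this is a case of the Dranishnikov–Dydak theorem, and a reader interested only in that case may go to Section 5. Step 3 below follows the pattern of Uspenskij's selection theorem [U].

*Proof.* Put $L=M(G,n)$, $\pi_i=\pi_iL$ and $c=n+1$. By Lemma 2.1, $d(\pi_i)\le\min\{i,c\}$ for all $i\geq 2$.

Take a Postnikov tower of $L$ in which $L_1$ is a point and $L_i\to L_{i-1}$ is a pullback of the path fibration over $K(\pi_i,i+1)$. Each $L_i$ has the homotopy type of a complex, and $j:L\to\hat L=\varprojlim L_i$ is a weak equivalence. We use the following lifting principle.

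$(*)$ Let $Y$ be metrizable and $C\subset Y$ closed, with $H^{i+1}(Y,C;\pi_i)=0$. For any map $Y\to L_{i-1}$, a lift to $L_i$ over $C$ extends to a lift over $Y$.

Indeed, a lift is a null-homotopy of the composite map to $K(\pi_i,i+1)$. The obstruction to extending it lies in
$$H^{i+2}(Y\times I,\;Y\times\partial I\cup C\times I;\pi_i)\cong H^{i+1}(Y,C;\pi_i).$$

*Step 1: extension into $\hat L$.* Let $B\subset X$ be closed and let $f:B\to L$. Extend $f$ over a closed neighbourhood $B'$ of $B$. By $(*)$ and induction up the tower, $jf$ extends from $B'$ to a map $g:X\to\hat L$.

Factor $j$ as $L\subset E\xrightarrow{e}\hat L$, where $e$ is a Hurewicz fibration and $L$ is a deformation retract of $E$. It suffices to extend $f|B$ to a map $X\to E$. For $V\subset X$, we say that a map $s:V\times N\to E$ is *over $g$* if $es(y,t)=g(y)$.

*Step 2: a local statement.* We prove the following.

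$(**)$ Let $V$ be a neighbourhood of $x\in X$, and let $N$ be a finite simplicial complex, possibly empty. After shrinking $V$, any map $V\times N\to E$ over $g$ extends to a map $V\times\operatorname{Cone}(N)\to E$ over $g$.

Let $\mathcal M(V,Z)$ be the Kan complex whose $k$-simplices are the maps $V\times\Delta^k\to Z$. Let $\mathcal M_x(Z)$ be its direct limit over closed neighbourhoods $V$ of $x$. Both constructions preserve homotopy equivalences in $Z$, and both take Hurewicz fibrations to Kan fibrations.

If $Z$ is a complex, a map $V\times\partial\Delta^k\cup\{x\}\times\Delta^k\to Z$ extends over a neighbourhood of its domain. Hence evaluation $\mathcal M_x(Z)\to\operatorname{Sing}Z$ is a weak equivalence. The same then holds when $Z$ has the homotopy type of a complex. Therefore $\mathcal M_x(L)\to\mathcal M_x(L_m)$ is an isomorphism on $\pi_k$ for $k\le m$.

For $i>m$ and $k\le m+1-c$ we have
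$$H^{i+1}(V\times\Delta^k,V\times\partial\Delta^k;\pi_i)\cong H^{i+1-k}(V;\pi_i)=0.$$
By $(*)$, the map $\mathcal M(V,\hat L)\to\mathcal M(V,L_m)$ has the right lifting property for $\partial\Delta^k\subset\Delta^k$ when $k\le m+1-c$. This property passes to the direct limit. So $\mathcal M_x(\hat L)\to\mathcal M_x(L_m)$ is an isomorphism on $\pi_k$ for $k\le m-c$.

Since $m$ is arbitrary, $\mathcal M_x(L)\to\mathcal M_x(\hat L)$ is a weak equivalence. Hence $\mathcal M_x(E)\to\mathcal M_x(\hat L)$ is a trivial Kan fibration. Its fibre over the germ of $g$ is a contractible Kan complex, which proves $(**)$.

*Step 3: patching.* We construct disjoint index sets $S_0,S_1,\dots$ and, for each index $v$, open sets $U_v$ and $W_v$ with $\overline{U_v}\subset W_v$. For $r\ge1$, the family $\{U_v\}_{v\in S_r}$ will be a locally finite cover of $X$.

Call a nonempty finite set $\sigma$ of indices *admissible* if it has at most one element in each $S_r$ and $\bigcap_{v\in\sigma}\overline{U_v}\neq\emptyset$. For each admissible $\sigma$ we also construct a map over $g$,
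$$s_\sigma:\Big(\bigcap_{v\in\sigma}W_v\Big)\times\Delta^\sigma\to E,$$
compatibly with restriction to faces. Here $\Delta^\sigma$ is the simplex with vertex set $\sigma$.

Start with $S_0=\{o\}$, $W_o=\operatorname{int}B'$, $U_o\supset B$ and $s_{\{o\}}=f|W_o$.

Suppose the stages before $r$ are complete. For $x\in X$, let $N_x$ be the finite simplicial complex of the admissible $\sigma$ constructed so far with $x\in\bigcap_{v\in\sigma}\overline{U_v}$. Choose an open neighbourhood $V_x$ of $x$ such that, for every earlier index $v$:

* $V_x\subset W_v$ if $x\in\overline{U_v}$;
* $V_x\cap\overline{U_v}=\emptyset$ otherwise.

The maps $s_\sigma$ glue to a map $V_x\times N_x\to E$. Shrink $V_x$ and extend this map over $V_x\times\operatorname{Cone}(N_x)$ by $(**)$. Choose a locally finite open cover $\{U_v\}_{v\in S_r}$ and points $x(v)$ with $\overline{U_v}\subset W_v:=V_{x(v)}$.

Let $v\in S_r$ and let $\sigma\cup\{v\}$ be admissible, with $\sigma$ consisting of earlier indices. For each $u\in\sigma$, the set $\overline{U_u}$ meets $V_{x(v)}$, and so contains $x(v)$. Thus $\sigma$ is empty or belongs to $N_{x(v)}$. Define $s_{\sigma\cup\{v\}}$ by restricting the cone extension chosen for $x(v)$, with $v$ as the cone point. This completes stage $r$.

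Property C gives open sets $O_v\subset U_v$, for $v\ne o$, that cover $X$ and are pairwise disjoint within each $S_r$. Remove $B$ from each of them, and put $O_o=U_o$. Take a partition of unity $t=(t_v)$ with locally finite supports and $\operatorname{supp}t_v\subset O_v$.

The set $\sigma(x)=\{v:x\in\operatorname{supp}t_v\}$ is admissible. Put $s(x)=s_{\sigma(x)}(x,t(x))$. For $y$ near $x$ we have $\sigma(y)\subset\sigma(x)$, and so $s(y)=s_{\sigma(x)}(y,t(y))$. Hence $s:X\to E$ is continuous. It equals $f$ on $B$. ∎

## 5. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** By [Dy2], only the sufficiency of (H) needs proof. Assume (H).

Let $\kappa$ be an infinite cardinal at least the number of cells of $K$. Let $\mathcal A$ represent all homotopy types of connected complexes $A$ with at most $\kappa$ cells and $X\tau A$. Take $P\supset K$ from Proposition 3.2, and write $\pi_n=\pi_nP$. We must show that $K\to P$ is null-homotopic. The abelian groups $N$ and $H$ below have cardinality at most $\kappa$.

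**(a)** *If $n\ge2$ and $d(N)\le n$, then $\operatorname{Hom}(N,\pi_n)=\operatorname{Ext}(N,\pi_{n+1})=0$.*

By Proposition 4.1, $X\tau M(N,n)$. So all maps $M(N,n)\to P$ are null-homotopic. Now use the universal coefficient sequence
$$0\to\operatorname{Ext}(N,\pi_{n+1})\to[M(N,n),P]_*\to\operatorname{Hom}(N,\pi_n)\to0.$$

**(b)** *If $d(H)\le1$, then $\operatorname{Hom}(H,\pi_n)=\operatorname{Ext}(H,\pi_n)=0$ for all $n\ge2$.*

By (a), only $\operatorname{Ext}(H,\pi_2)$ is in question. Lemma 2.1 gives $d(H_i(BH))\le2$ for all $i\ge1$. By (a) and universal coefficients, $H^{n+1}(BH;\pi_n)=0$ for $n\ge3$, with untwisted coefficients.

These groups contain the obstructions to lifting a map $BH\to K(\pi_2,2)$ along the Postnikov map $\tilde P\to K(\pi_2,2)$ of the universal cover. So every such map lifts to $\tilde P$. Since $X\tau BH$, the lift is null-homotopic in $P$, and hence in $\tilde P$. Thus $H^2(BH;\pi_2)=0$, and its subgroup $\operatorname{Ext}(H,\pi_2)$ vanishes.

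**(c)** *Let $H$ be $\mathbb Z/p$, $\mathbb Z/p^\infty$ or a subgroup of $\mathbb Q$. If $d(H)\le1$, then every homomorphism $\phi:H\to\pi_1$ is trivial.*

Let $n\ge2$. In the first two cases, (b) gives
$$\operatorname{Hom}(\mathbb Z/p,\pi_n)=\operatorname{Ext}(\mathbb Z/p,\pi_n)=0.$$
For $H=\mathbb Z/p^\infty$ this follows from the sequence $0\to\mathbb Z/p\to H\to H\to0$. So in these cases $\pi_n$ is uniquely $p$-divisible.

Let $H$ act on $\pi_n$ through $\phi$, and write $H$ as an increasing union of cyclic groups $C_j$. Then $H^i(C_j;\pi_n)=0$ for $i\ge2$, because either $C_j\cong\mathbb Z$ or the order of $C_j$ is invertible on $\pi_n$. The Milnor sequence
$$0\to{\varprojlim}^1H^n(C_j;\pi_n)\to H^{n+1}(H;\pi_n)\to\varprojlim H^{n+1}(C_j;\pi_n)\to0$$
shows that the twisted groups $H^{n+1}(H;\pi_n)$ vanish for all $n\ge2$.

These groups contain the obstructions to realizing $\phi$ by a map $BH\to P$. So such a map exists. It is null-homotopic because $X\tau BH$. Hence $\phi$ is trivial.

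**(d)** *$P$ is simply connected.*

Suppose not. Since $\pi_1$ is a quotient of $\pi_1K$, condition (★) gives a nontrivial homomorphism $\phi:G\to\pi_1$. By (H), $d(G)\le1$.

Suppose first that $\phi$ is nontrivial on a primary part $G_p$. By (F3), $d(G_p)\le1$. If $G_p$ is divisible, then $\phi$ is nontrivial on a direct summand $\mathbb Z/p^\infty$, contradicting (c). If $G_p$ is not divisible, then $d(\mathbb Z/p)\le1$, while $\phi(G_p)$ contains an element of order $p$. This also contradicts (c).

So $\phi$ factors through $F=G/\operatorname{Tor}G$, and $d(F)\le1$. Under hypothesis (2), $\phi$ is nontrivial on a summand of $F$ isomorphic to a subgroup of $\mathbb Q$, contradicting (c).

Under hypothesis (1), put $l=\{p:pF\ne F\}$. Then $F$ is a $\mathbb Z_{(l)}$-module, and $d(\mathbb Z_{(l)})\le1$ by (F4). The map $\phi$ is nontrivial on some cyclic submodule, and that submodule is isomorphic to $\mathbb Z_{(l)}$. This again contradicts (c).

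**(e)** *The inclusion $K\to P$ is null-homotopic.*

For every $n\ge2$, condition (H) together with (a) and (b) gives
$$\operatorname{Hom}(H_nK,\pi_n)=\operatorname{Ext}(H_{n-1}K,\pi_n)=0.$$
Hence $H^n(K;\pi_n)=0$. Since $P$ is simply connected, obstruction theory shows that every map $K\to P$ is null-homotopic.

Proposition 3.2(3) now gives $X\tau K$. ∎

**Remark.** Property C was used only through Proposition 4.1. Its conclusion also holds for metrizable ANRs [CDMV, Theorem 0.2], so Theorem A holds for them too.

**Proof of Corollary B.** Let $K=M(G,1)$. Then $\pi_1K=G$ is abelian, so it satisfies (★). By Hopf's theorem, $H_2(K)=0$ surjects onto $H_2(BG)=\Lambda^2G$. Hence $\Lambda^2(G\otimes\mathbb Q)=0$, and so $G/\operatorname{Tor}G$ embeds in $\mathbb Q$. Theorem A applies, and (H) says exactly that $\dim_GX\le1$. ∎

## 6. A resolution theorem

Solving extension problems one at a time in an inverse sequence is a method of Dranishnikov; see [Dr2]. A version for compacta and strongly continuous truncated cohomology theories, building on work of Dydak–Walsh and Levin, is in [CDSVV, §3]. Working with Polish spaces lets us drop all continuity assumptions. The reduction to countably many extension problems is in the spirit of Olszewski [O].

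**Theorem 6.1.** *Let $A$ be a connected countable complex, and let $Y_0$ be a nonempty open subset of a separable Hilbert space. There are a Polish space $X$ with $X\tau A$ and a map $q:X\to Y_0$ such that*
$$q^*:[U,P]\to[q^{-1}U,P]$$
*is bijective for every open $U\subset Y_0$ and every $A$-null complex $P$.*

*Proof.* Every countable complex is homotopy equivalent to an open subset of $\ell_2$. To see this, replace it by a simplicial complex with vertices in $\mathbb N$. For each simplex $\sigma$ take the convex open set $\{z:\min_{i\in\sigma}z_i>\sup_{i\notin\sigma}z_i\}$. The nerve of these sets is the barycentric subdivision, so their union has the required homotopy type.

We therefore assume that $A$ is open in $\ell_2$. For $a\in A$ put $\varepsilon(a)=\min\{1,\operatorname{dist}(a,\ell_2\setminus A)\}$.

*Step 1: solving one problem.* Let $Y$ be open in a separable Hilbert space, let $B\subset Y$ be closed, and let $f:B\to A$. Extend $f$ over an open set $V\supset B$, and put
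$$
\begin{aligned}
N&=\{(y,a)\in V\times\ell_2:\|a-f(y)\|<\varepsilon(f(y))\},\\
Y'&=N\cup\big((Y\setminus B)\times A\big).
\end{aligned}
$$
Then $Y'$ is open in a separable Hilbert space, and the projection $p:Y'\to Y$ is onto. On $p^{-1}B$, the map $fp$ is linearly homotopic in $A$ to the second projection. So $fp|p^{-1}B$ extends to a map $Y'\to A$.

For open $U\subset Y$ and $A$-null $P$, we claim that
$$p^*:\operatorname{map}(U,P)\to\operatorname{map}(p^{-1}U,P)\quad\text{is a weak equivalence.}\tag{6.1}$$
Write $N_W$ for the part of $N$ over $W$. The set $p^{-1}U$ is the union of the open sets $(U\setminus B)\times A$ and $N_{U\cap V}$, whose intersection is $N_{(U\cap V)\setminus B}$. These three sets project to $U\setminus B$, to $U\cap V$, and to their intersection.

The last two projections are homotopy equivalences, by linear contraction onto the graph of $f$. The first induces a weak equivalence on $\operatorname{map}(-,P)$, because $P$ is $A$-null and $U\setminus B$ has the homotopy type of a complex. A union of two open sets is a homotopy pushout, so (6.1) follows.

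*Step 2: the tower.* We construct $Y_0\leftarrow Y_1\leftarrow\cdots$. With each $Y_n$ we choose a countable unital ring $R_n\subset C(Y_n,\mathbb R)$ and a countable $R_n$-module $D_n\subset C(Y_n,\ell_2)$, containing the pullbacks of $R_{n-1}$ and $D_{n-1}$. We require:

* $D_0$ contains a dense set of constants;
* for each point of $Y_n$ and each neighbourhood of it, $R_n$ contains a function into $[0,1]$ that equals $1$ near the point and $0$ outside the neighbourhood.

Call a map $Z_1\cup Z_2\to A$ *basic* if each $Z_i$ is the zero set of a member of $R_n$, and the map agrees on each $Z_i$ with a member of $D_n$. There are countably many basic maps at each level.

Obtain $Y_{n+1}$ by applying Step 1 to the pullback to $Y_n$ of one basic map from a level at most $n$, and put the resulting extension into $D_{n+1}$. A diagonal enumeration ensures that every basic map from every level is treated.

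Let $X=\varprojlim Y_n$. It is Polish, and its projections $q_n$ are onto. Put $q=q_0$. Let $R$ and $D$ be the unions of the pullbacks of the $R_n$ and $D_n$ to $X$, and use them to define basic maps on $X$. Since the $q_n$ are onto, each basic map on $X$ is the pullback of a basic map at a finite level. Thus *every basic map on $X$ extends to a map $X\to A$ that belongs to $D$.*

*Step 3: $X\tau A$.* Let $B\subset X$ be closed, and extend a given map $f:B\to A$ over an open set $V$. Cover $X$ by $X\setminus B$ and the open sets
$$V_a=\{x\in V:\|a-f(x)\|<\varepsilon(f(x))\},$$
where $a$ runs over the constants in $D$.

By the Lindelöf property, there are $[0,1]$-valued functions $\varphi_1,\varphi_2,\ldots\in R$ such that the interiors of the sets $\varphi_i^{-1}(1)$ cover $X$, and each $\varphi_i$ vanishes outside a chosen member of the cover. Let $S$ be the set of $i$ for which that member is $X\setminus B$. For $i\notin S$, let it be $V_{a_i}$. Put
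$$\psi_i=\varphi_i\prod_{j<i}(1-\varphi_j),\qquad X_n=\Big\{x:\prod_{i\le n}(1-\varphi_i(x))=0\Big\}.$$
The sets $X_n$ increase from $X_0=\emptyset$, and their interiors cover $X$. The $\psi_i$ form a partition of unity, and $\psi_i=0$ on $X_n$ for $i>n$.

Let $g=\sum_{i\notin S}\psi_ia_i$, and let $B'\supset B$ be the zero set of $\sum_{i\in S}\psi_i$. Then $B'\subset V$, and convexity gives $\|g(x)-f(x)\|<\varepsilon(f(x))$ on $B'$. So $g(B')\subset A$, and $g|B\simeq f|B$ in $A$. Moreover, $B'\cap X_n$ is the zero set of a member of $R$, and $g$ agrees on it with a member of $D$.

We inductively choose maps $s_n:X\to A$ in $D$ with
$$s_n=s_{n-1}\ \text{ on }X_{n-1},\qquad s_n=g\ \text{ on }B'\cap X_n.$$
This is possible because the two prescriptions agree on $B'\cap X_{n-1}$ and define a basic map. The $s_n$ stabilize locally to a continuous extension $X\to A$ of $g|B'$. By homotopy extension, $f|B$ extends over $X$.

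*Step 4: passing to the limit.* We use sheaves of spaces and three standard facts.

* **(T1)** For paracompact $U$, the space of sections of the constant sheaf $P_U$ has $\pi_0=[U,P]$. If $U$ also has the homotopy type of a complex, this space is $\operatorname{map}(U,P)$. Both identifications are natural in $U$. See [Lu1, Theorem 7.1.0.1] and [Lu2, §A.1].
* **(T2)** The limit of a tower of $\infty$-topoi is the limit of the underlying $\infty$-categories along the direct image functors [Lu1, Theorem 6.3.3.1].
* **(T3)** The functor $\operatorname{Shv}$ from locales to $\infty$-topoi is a fully faithful right adjoint. In particular it preserves limits [Lu1, §6.4.5].

We first check that $X$ is the limit of the $Y_n$ as a locale. Apply (T2) and (T3) to subterminal objects and take complements. This identifies the opens of the limit locale with the sequences of closed sets $Z_n\subset Y_n$ satisfying $Z_n=\overline{p(Z_{n+1})}$, where $p$ is the bonding map.

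A closed set $Z\subset X$ gives the sequence $Z_n=\overline{q_nZ}$, and $Z=\varprojlim Z_n$. Conversely, the Mittag-Leffler theorem [Ar] says that, for a tower of completely metrizable spaces whose bonding maps have dense image, the projections from the limit have dense image. So every such sequence comes from the closed set $\varprojlim Z_n$. Thus $X$ is the limit locale, and the direct images $q_{n*}$ give
$$\operatorname{Shv}(X)\simeq\varprojlim\operatorname{Shv}(Y_n).$$

Let $P$ be $A$-null. By (6.1) and (T1), the canonical maps $P_{Y_n}\to p_*P_{Y_{n+1}}$ are equivalences. They therefore define a sheaf $\mathcal G$ on $X$ with compatible equivalences $q_{n*}\mathcal G\simeq P_{Y_n}$, and with a canonical map $P\to\mathcal G(X)$. For every sheaf $\mathcal H$ on $X$, this map induces an equivalence
$$
\operatorname{Map}(\mathcal G,\mathcal H)
\simeq\varprojlim\operatorname{Map}(P_{Y_n},q_{n*}\mathcal H)
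\simeq\operatorname{Map}(P,\mathcal H(X)),
$$
since each term of the limit is compatibly identified with $\operatorname{Map}(P,\mathcal H(X))$.

This is the universal property of the constant sheaf $P_X$. Hence the canonical map $P_{Y_0}\to q_*P_X$ is an equivalence. Evaluate it on $U$ and apply (T1). ∎

**Corollary 6.2.** *Let $A$ and $K'$ be connected countable complexes. Let $K'\xrightarrow{u}K\xrightarrow{h}P$ be maps of complexes, where $P$ is $A$-null and $hu$ is not null-homotopic. Then there is a Polish space $X$ for which $X\tau A$ holds and $X\tau K$ fails.*

*Proof.* Replace $K'$ by a homotopy equivalent open subset of $\ell_2$, and put
$$Y_0=(K'\times\mathbb R)\cup(\ell_2\times(1,\infty)).$$
Raising the last coordinate deforms $Y_0$ into a convex subset, so $Y_0$ is contractible. Take $q:X\to Y_0$ from Theorem 6.1. Then $[X,P]$ is a point.

Let $r$ be the projection of the closed set $B=K'\times(-\infty,0]$ to $K'$. If $X\tau K$, then $urq:q^{-1}B\to K$ extends over $X$, so $hurq$ is null-homotopic. Apply Theorem 6.1 with $U=K'\times(-\infty,0)$. It follows that $hur|U$ is null-homotopic, and hence so is $hu$. This is a contradiction. ∎

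**Proof of Theorem D.** The implication (1)⇒(2) is trivial. The implication (2)⇒(3) is Corollary 6.2 with $u=\mathrm{id}$.

Assume (3), and let $X\tau A$. The suspension $\Sigma A$ is the mapping cone of $A\to\mathrm{pt}$. By Lemma 3.1, every map from a closed subset of $X$ to $\Sigma A$ is null-homotopic, so $X\tau\Sigma A$. Inductively, $X\tau\Sigma^kA$ for all $k$.

Apply Proposition 3.2 with $\mathcal A=\{\Sigma^kA:k\ge0\}$. The resulting $P$ is $A$-null, so $K\to P$ is null-homotopic. Hence $X\tau K$. ∎

## 7. Proof of Theorem C

**Part 1.** Put $G=H_1(K)$. Let $Q\ne1$ be a quotient of $\pi_1K$ that receives no nontrivial homomorphism from $G$. Then $BQ$ is $A$-null for $A=BG\vee S^2$.

Apply Corollary 6.2 to the natural map $K\to BQ$ and a loop $S^1\to K$ that is nontrivial in $Q$. We obtain a Polish space $X$ with $\dim_GX\le1$ and $\dim X\le2$ for which $X\tau K$ fails. These two inequalities imply (H).

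**Part 2.** Let $\hat{\mathbb Z}_3$ be the $3$-adic integers. Choose $\xi\in\hat{\mathbb Z}_3$ transcendental over $\mathbb Q$, and put
$$F=(\mathbb Q+\mathbb Q\xi)\cap\hat{\mathbb Z}_3.$$
This is a countable, torsion-free, $2$-divisible group of rank two. For each $j$, the group $F/3^jF$ is cyclic of order $3^j$, generated by $1$.

*Endomorphisms of $F$.* Let $\phi$ be an endomorphism of $F$. Writing $x=m+3^jy$ with $m\in\mathbb Z$ and $y\in F$, we see that $\phi(x)-\phi(1)x\in3^j\hat{\mathbb Z}_3$ for every $j$. So $\phi$ is multiplication by $\phi(1)$. Since $\phi(1)\xi\in F$ and $\xi$ is transcendental, $\phi(1)$ is rational. Thus *every nonzero endomorphism of $F$ is an isomorphism onto a subgroup $3^jF$, which has odd index.*

*A cohomology class.* Let $\Lambda=\mathbb F_2[F]$, and let $J$ be its augmentation ideal. Since $F$ is uniquely $2$-divisible, $\tilde H_*(BF;\mathbb F_2)=0$. The sequence $0\to J\to\Lambda\to\mathbb F_2\to0$ therefore gives
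$$H_0(F;J)=0,\qquad H^3(F;J)\cong H^3(F;\Lambda).$$
We show that the last group is nonzero.

Write $F$ as a strictly increasing union of subgroups $F_j\cong\mathbb Z^2$. By Poincaré duality,
$$C_j:=H^2(F_j;\Lambda)\cong H_0(F_j;\Lambda)=\mathbb F_2[F/F_j].$$
Restriction $C_{j+1}\to C_j$ corresponds to the transfer, which sends a coset of $F_{j+1}$ to the sum of the cosets of $F_j$ that it contains. This map is injective and not surjective.

So the $C_j$ form a strictly decreasing chain of subgroups of the countable group $C_0$. Since $\varprojlim C_0/C_j$ is uncountable,
$${\varprojlim}^1C_j=\operatorname{coker}\big(C_0\to\varprojlim C_0/C_j\big)\ne0.$$
By the Milnor sequence, this group embeds in $H^3(F;\Lambda)$. We can therefore choose a nonzero class $k\in H^3(F;J)$.

*The complex.* Let $K$ have $\pi_1=F$, the $F$-module $J$ as $\pi_2$, Postnikov invariant $k$, and no other homotopy groups. We claim that $K$ is $A$-null for $A=BF\vee S^3$.

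A map $BF\to K$ induces an endomorphism $\phi$ of $F$ with $\phi^*k=0$. By the transfer, restriction to a subgroup of odd index is injective on the $\mathbb F_2$-vector space $H^3(F;J)$. Hence $\phi=0$.

It follows that every map $\Sigma^iBF\to K$, $i\ge0$, lifts to the universal cover $K(J,2)$. The lift is null-homotopic because $\tilde H_*(BF;\mathbb F_2)=0$. Also $\pi_iK=0$ for $i\ge3$. This proves the claim.

Apply Corollary 6.2 with $h=\mathrm{id}_K$ and an essential loop $u$. We obtain a Polish space $X$ with $\dim_FX\le1$ and $\dim X\le3$ for which $X\tau K$ fails.

It remains to check (H) for $n=2$. Hopf's exact sequence
$$H_0(F;J)\to H_2(K)\to H_2(BF)\to0$$
gives $H_2(K)\cong H_2(BF)$. This group is subordinate to $F$, so Lemma 2.1 gives $\dim_{H_2(K)}X\le2$. ∎
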